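\documentclass[10pt]{article}
\usepackage[hmargin=3.5cm,vmargin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem,titlesec}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\titleformat{\section}[block]{\centering\bfseries}{\thetitle.}{10pt}{}
\titleformat{\subsection}[hang]{\bfseries}{\thetitle.}{10pt}{}
\titleformat{\subsubsection}[hang]{\itshape}{\thetitle.}{10pt}{}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ba}{\boldsymbol{a}}
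\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf Volatility determination for ambit fields\\ with arbitrary compactly supported weight functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Power variations of an ambit field converge, in general, only to functionals of a weighted average of its squared volatility. We prove that the volatility itself can nevertheless be recovered from one realization. For every non-zero, compactly supported, square-integrable weight function, in every dimension, lattice observations on a bounded window yield a consistent estimator of the volatility on the set of points whose range of influence lies in the window. The volatility need not be continuous and may depend on the driving white noise. For a general L\'evy basis, the same estimator recovers the quadratic variation measure of the modulated noise. In the white noise case the estimator is minimax up to an absolute constant, for every weight function and every sample size. Finally, when the weight function is unknown, a continuous positive volatility of polynomial growth remains identifiable up to a constant factor and a translation.
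\end{abstract}

\section{Introduction}

\subsection{Ambit fields and volatility determination}

Turbulent velocities, energy prices and many environmental quantities fluctuate more violently in some regions of space and time than in others. The \emph{ambit fields} of Barndorff-Nielsen and Schmiegel \cite{BS2007} account for this through a latent \emph{volatility field} $\sigma$. They have the form
\begin{equation}\label{eq:ambit}
Y_x=\int_{\R^d} g(x-u)\,\sigma_u\,L(\ud u),\qquad x\in\R^d,
\end{equation}
where $g$ is a \emph{weight function} and $L$ is a white noise or, more generally, a L\'evy basis. The field $\sigma$ is often the object of interest, but one observes only a single realization of $Y$ on a bounded window. The problem of \emph{volatility determination} \cite{BG2011} asks whether this suffices to recover $\sigma$.

The established approach uses power variations. Pakkanen \cite{Pak2014} treated compactly supported $g$, $d=2$, white noise, and continuous $\sigma$ independent of the noise. He assumed that the \emph{concentration measures} of $g$, which are its normalized squared increments, converge to a probability measure $\pi$ whose support is a Lebesgue null set. The normalized $p$-th power variation then converges to a multiple of
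\begin{equation*}
\int\bigg(\int\sigma^2_{x-w}\,\pi(\ud w)\bigg)^{p/2}\ud x .
\end{equation*}
If $\pi$ is a Dirac measure, this is an integrated power of $\sigma$. But $\pi$ has four atoms already when $g$ is the indicator of a rectangle, and \cite[Section 2.4]{Pak2014} raises the possibility that $\sigma$ cannot be inferred at all in such cases.

We show that no condition on the concentration measures is needed. To see why this might be so, take $g=\one_{[0,a]^2}$. A small rectangular increment of $Y$ is a signed sum of the noise in four cells, so its square mixes four values of $\sigma^2$. However, the increments at $x$ and at $x+(a,a)$ have exactly one cell in common, and their product isolates that cell. Products at macroscopic lags thus contain information that power variations discard. A general $g\in L^2$ has no corners, and may be infinitely smooth or singular everywhere. We prove that a version of this mechanism is always present. Our results are as follows.

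\begin{enumerate}[label=(\roman*)]
\item For every non-zero $g\in L^2(\R^d)$ with compact support $A$, a quadratic statistic of the lattice observations in a window $D$ consistently estimates integrated volatility over any Borel subset of $\{u:u+A\subset D\}$ (Theorem \ref{thm:main}). The volatility need only be predictable and locally bounded. The region cannot be enlarged in general, apart from boundary cases (Proposition \ref{prop:sharp}).
\item For white noise, the statistic is minimax within a factor of $15$, for every $g$ and every lattice spacing (Theorem \ref{thm:minimax}). With spacing $1/n$, it attains the parametric rate $n^{-d/2}$ for every $g$ in finite-dimensional models. It also attains this rate nonparametrically for smooth, positively curved convex ambit sets and sufficiently regular volatility (Theorem \ref{thm:rates}).
\item If $g$ is unknown, the volatility is still identifiable up to a constant factor and a translation, and these two ambiguities are unavoidable (Theorem \ref{thm:blind}).
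\end{enumerate}

By convex duality, (i) reduces to a uniqueness theorem for multiplication operators compressed to a span of translates of $g$ (Theorem \ref{thm:unique}). We prove it in two steps. First we find frequencies tending to infinity near which $\hat g$, suitably normalized, has a non-zero limit. This is possible however fast or irregularly $\hat g$ decays. Then we apply the theorem of supports at the two ends of a diameter of the support of the limit. These two points take the place of the opposite corners of the square.

\subsection{Related literature}

The closest works are \cite{Pak2014} and the paper of Barndorff-Nielsen and Graversen \cite{BG2011}, who study quadratic variation along a line and also obtain a weighted average of $\sigma^2$. In one dimension, there is a detailed limit theory for Brownian semistationary processes whose weight function is singular only at the origin \cite{BCP2011}. In that case relative volatility can be estimated without knowing $g$ \cite{BPS2014}. Several singularities again lead to weighted averages \cite{GP2015}. For the heat kernel, volatility estimation is developed by Bibinger and Trabs \cite{BT2020} and Chong \cite{Cho2020}. Nguyen and Veraart \cite{NV2017} fit parametric models of the form \eqref{eq:ambit} by matching moments. Veraart \cite[Section 4.3]{Ver2015} poses the construction of a volatility proxy for general spatio-temporal fields as a research problem; see also the survey \cite{BV2024}. In spatial statistics, the related question of equivalence of Gaussian measures has been studied for particular non-stationary classes, such as Whittle--Mat\'ern fields \cite{BK2023}. We are not aware of an earlier recovery result for general weight functions.

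Several of our tools have a history elsewhere. The duality between affine estimators and two-point lower bounds goes back to Donoho and Liu \cite{DL1991}, and Juditsky and Nemirovski \cite{JN2020} construct quadratic estimators by convex programming. Theorem \ref{thm:minimax} adapts this principle. The principle does not say whether the optimal risk tends to zero, which is the main question here. The study of a convolution operator through limits of its Fourier transform at infinity is due to H\"ormander \cite{Hor1963}. Lemma \ref{lem:local} is a variant of this idea that also covers smooth functions. That non-stationarity of the input can identify an unknown filter is known in signal processing, notably for cyclostationary signals and finite filters \cite{TXK1994}.

\section{Definitions and main results}

\subsection{Notation}

Lebesgue measure on $\R^d$ is $\lambda_d$, and $B_r$ is the closed ball of radius $r$ centered at the origin. Supports of functions are essential supports. We write $\hat f(\xi)=\int e^{-i\xi\cdot u}f(u)\,\ud u$. A bounded function $\psi$ is identified with the operator of multiplication by $\psi$ on $L^2(\R^d)$. A square-integrable kernel is identified with its integral operator, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. Real Hilbert spaces are complexified when necessary. The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ never depend on $n$. The classical results labeled (F1)--(F5) are stated in Appendix \ref{app:facts}.

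\subsection{The ambit field}

Fix $d\geqslant1$ and a real, non-zero $g\in L^2(\R^d)$ with compact support $A$. Regard the last coordinate $u_d$ as time, and let $(\mathcal F_t)_{t\in\R}$ be a filtration satisfying the usual conditions. Let $L$ be a homogeneous L\'evy basis on $\R^d$ that is adapted, and whose restriction to $\{u_d>t\}$ is independent of $\mathcal F_t$ for all $t$. Denote its Gaussian variance by $b$, and the positions and sizes of its jumps by $(u_j,z_j)$. The main example is standard white noise $L=W$, with $b=1$ and no jumps or drift.

The volatility $\sigma$ is a predictable field with locally bounded realizations. A volatility independent of $L$ is included by enlarging the filtration. Put $M(\ud u)=\sigma_uL(\ud u)$. For each $C\geqslant1$, the basis $L$ is the sum of a centered square-integrable basis $L^C$, a drift $\gamma_C\lambda_d$, and the locally finitely many jumps with $|z_j|>C$. Hence It\^o--Walsh integration \cite{Wal1986} and localization define $M(f)=\int f\,\ud M$ for every compactly supported $f\in L^2(\R^d)$. The ambit field \eqref{eq:ambit} is
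\begin{equation*}
Y_x=M(g_x),\qquad g_x(u):=g(x-u).
\end{equation*}
The \emph{quadratic variation measure} of $M$ is
\begin{equation*}
[M](\ud u):=b\,\sigma_u^2\,\ud u+\sum_j\sigma_{u_j}^2z_j^2\,\delta_{u_j}(\ud u).
\end{equation*}

Let $D\subset\R^d$ be non-empty, bounded and open. We observe $Y$ on $D_n:=D\cap n^{-1}\Z^d$, where $n$ is large enough that $D_n\ne\emptyset$. The noise at $u$ influences $Y$ on $u+A$. The points whose entire range of influence lies in the window form the open set
\begin{equation*}
D_g:=\{u\in\R^d:u+A\subset D\}.
\end{equation*}

\subsection{Quadratic statistics}

With a real symmetric matrix $\ba=(a_{xy})_{x,y\in D_n}$ we associate a statistic, a kernel and its diagonal:
\begin{equation*}
Q_{\ba}:=\sum_{x,y}a_{xy}Y_xY_y,\qquad K_{\ba}:=\sum_{x,y}a_{xy}\,g_x\otimes g_y,\qquad \varphi_{\ba}:=\sum_{x,y}a_{xy}\,g_xg_y .
\end{equation*}
We will see that $Q_{\ba}$ estimates $\int\varphi_{\ba}\,\ud[M]$ with an error of order at most $\|K_{\ba}\|_{\HS}$.

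Call a set $\Psi$ of real functions \emph{admissible} if it is a convex, symmetric, weak$^*$ closed subset of the unit ball of $L^\infty(\R^d)$ and contains the constant $1$. Examples are the unit ball $\Psi_0$ itself and the H\"older balls $\Psi_\beta$, $\beta>0$. The latter consist of the functions whose derivatives of order at most $\lceil\beta\rceil-1$ are bounded by one, those of the top order being H\"older continuous with exponent $\beta-\lceil\beta\rceil+1$ and constant one.

For a real, bounded, compactly supported Borel function $\varphi$, define
\begin{equation}\label{eq:program}
\Delta_n(\varphi,\Psi):=\min_{\ba}\bigg\{\|K_{\ba}\|_{\HS}+\sup_{\psi\in\Psi}\bigg|\int(\varphi-\varphi_{\ba})\psi\,\ud\lambda_d\bigg|\bigg\},
\end{equation}
and let $Q_n(\varphi,\Psi):=Q_{\ba}$ for a minimizer $\ba$. Taking Fourier transforms shows that the $g_x$ are linearly independent. Thus $\|K_{\ba}\|_{\HS}$ is a norm in $\ba$, and a minimizer exists. Problem \eqref{eq:program} is a finite-dimensional convex program that involves neither the data nor the law of $(\sigma,L)$. For $\Psi=\Psi_0$ the supremum equals $\|\varphi-\varphi_{\ba}\|_{L^1}$.

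\subsection{Main theorems}

\begin{thm}[Volatility determination]\label{thm:main}
Let $g\in L^2(\R^d)$ be non-zero and compactly supported. If $\varphi$ is a bounded Borel function that vanishes outside $D_g$, then $\Delta_n(\varphi,\Psi_0)\to0$ and
\begin{equation*}
Q_n(\varphi,\Psi_0)\xrightarrow[n\to\infty]{\prob}\int\varphi\,\ud[M].
\end{equation*}
\end{thm}

In particular, the restriction of $[M]$ to $D_g$ is almost surely a measurable function of the observations. If $b>0$, its absolutely continuous part gives $\sigma^2$. For white noise we can estimate the whole field.

\begin{cor}[Recovery of the volatility field]\label{cor:spot}
Let $L=W$. There are functions $\hat\sigma^2_n$, computed from $g$ and $(Y_x)_{x\in D_n}$, such that $\|\hat\sigma_n^2-\sigma^2\|_{L^1(D_g)}\to0$ in probability for every predictable, locally bounded $\sigma$.
\end{cor}

The quantity $\Delta_n$ is the minimax risk, up to absolute constants. Centering the class of squared volatilities at $2$ is only a normalization.

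\begin{thm}[Minimax optimality]\label{thm:minimax}
Let $L=W$ and let $\Psi$ be admissible. The following hold for all $g$, $\varphi$ and $n$.
\begin{enumerate}[label=(\arabic*)]
\item If $\sigma$ is predictable and $\sigma^2\in2+\Psi$ almost surely, then
\[
\E\Big|Q_n(\varphi,\Psi)-\int\varphi\sigma^2\,\ud\lambda_d\Big|\leqslant5\,\Delta_n(\varphi,\Psi).
\]
\item For every measurable function $T$ of $(Y_x)_{x\in D_n}$, there is a deterministic $\sigma$ with $\sigma^2\in2+\Psi$ such that
\[
\E\Big|T-\int\varphi\sigma^2\,\ud\lambda_d\Big|\geqslant\tfrac13\,\Delta_n(\varphi,\Psi).
\]
\end{enumerate}
\end{thm}

Suppose now that $g$ is unknown. For $c>0$ and $z\in\R^d$, the deterministic pairs $(g,\sigma)$ and $\big(c^{-1}g(\cdot-z),c\,\sigma_{\cdot+z}\big)$ generate fields with the same law. There is no other ambiguity in $\sigma$.

\begin{thm}[Unknown weight function]\label{thm:blind}
Let $L=W$. Let $\sigma$ and $\sigma'$ be deterministic, continuous, strictly positive functions on $\R^d$ of at most polynomial growth. Suppose that $\sigma'$ is not of the form $c\,\sigma_{\cdot+z}$ with $c>0$ and $z\in\R^d$. Then for every $R>0$ there is a bounded window $D$ with the following property. For all non-zero $g,g'\in L^2(\R^d)$ supported in $B_R$, the laws of $(Y_x)_{x\in D}$ under $(g,\sigma)$ and under $(g',\sigma')$ are mutually singular.
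\end{thm}

For random volatilities independent of $W$, this applies to the conditional laws of $Y$.

\subsection{Weight functions and rates}

\begin{thm}[Rates]\label{thm:rates}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item For every $g$ and every admissible $\Psi$, we have $\Delta_n(\varphi,\Psi)\gtrsim n^{-d/2}$, unless $\int\varphi\psi\,\ud\lambda_d=0$ for all $\psi\in\Psi$.
\item Let $\mathcal V$ be the span of $1$ and finitely many functions in $C_c(D_g)$. Then, for every $g$, we have $\Delta_n(\varphi,\Psi_0\cap\mathcal V)\lesssim n^{-d/2}$.
\item Let $d\geqslant2$, and let $A$ be a convex body whose boundary is smooth with positive Gaussian curvature. Let $g=g_*\one_A$, where $g_*\in C^\infty(\R^d)$ is positive on $A$. Then for $\varphi\in C_c^\infty(D_g)$ and $\beta>0$,
\[
\Delta_n(\varphi,\Psi_\beta)\lesssim n^{-d/2}+n^{-\beta}.
\]
\end{enumerate}
\end{thm}

In part (3) the weight function is singular along the entire boundary of $A$, which is far from the Dirac case. Even so, in the plane and for Lipschitz $\sigma^2$, the error is of order $n^{-1}$. By part (1), no weight function allows a better rate.

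Finally, the region $D_g$ is essentially the largest one that works for all weight functions with a given support.

\begin{prop}[Sharpness of the region]\label{prop:sharp}
Let $L=W$, let the compact set $A$ be the closure of its interior, and suppose that $u_0+A\not\subset\overline D$. Then there are a weight function with support $A$ and a ball $B$ centered at $u_0$ with the following property. Any two deterministic, continuous, strictly positive volatilities that agree outside $B$ give equivalent laws of $(Y_x)_{x\in D}$.
\end{prop}

\subsection{Comments on the results}

The statistic $Q_n$ uses $g$. Theorem \ref{thm:blind} concerns identifiability only, and we do not construct an estimator that works without knowledge of $g$. The window in that theorem depends on $\sigma$, $\sigma'$ and $R$, but not on the weight functions. We also do not derive a limit distribution for $Q_n$. Under the assumptions of Theorem \ref{thm:minimax}(1), Markov's inequality gives finite-sample confidence intervals for $\int\varphi\sigma^2\,\ud\lambda_d$, with the bias included.

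\section{A uniqueness theorem}

Let $\Hil\subset L^2(\R^d)$ be the closed span of $\{g_x:x\in D\}$, and let $P$ be the orthogonal projection onto $\Hil$. In this section we prove the deterministic result behind Theorem \ref{thm:main}.

\begin{thm}[Uniqueness]\label{thm:unique}
If $\psi\in L^\infty(\R^d)$ and $P\psi P$ is compact, then $\psi=0$ almost everywhere on $D_g$.
\end{thm}

\subsection{Localization at infinity}

We allow vector-valued functions in the first lemma, since this is needed in Section \ref{sec:blind}.

\begin{lem}[Localization]\label{lem:local}
Let $G:\R^d\to\R^N$ be non-zero, integrable and compactly supported. Then there exist
\begin{itemize}
\item points $\xi_k\in\R^d$ with $|\xi_k|\to\infty$ and numbers $c_k>0$,
\item a $\C^N$-valued distribution $h$ with $\supp h\subset\supp G$ and $\sup_{\R^d}|\hat h|=|\hat h(0)|=1$,
\item smooth probability densities $\rho_\varepsilon$ supported in $B_\varepsilon$, for $\varepsilon\in\{1,\frac12,\frac13,\ldots\}$,
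\end{itemize}
such that, for each of these $\varepsilon$,
\begin{equation*}
h_k^\varepsilon:=c_k^{-1}\big(e^{-i\xi_k\cdot}G\big)*\rho_\varepsilon\xrightarrow[k\to\infty]{}h*\rho_\varepsilon\quad\text{uniformly.}
\end{equation*}
\end{lem}

\begin{proof}
\emph{Step 1: A weight.} We may assume that $|\hat G|\leqslant1$. The function $m(r):=\max_{|\xi|\geqslant r}|\hat G(\xi)|$ is continuous and non-increasing, and it is positive because $\hat G$ is analytic. Put $\ell:=-\log m\geqslant0$. Apply (F1) to a component of $\hat G$, restricted to a line through the origin on which it does not vanish identically. This gives $\int_1^\infty\ell(r)r^{-2}\,\ud r<\infty$. Therefore $\liminf_{r\to\infty}\ell(r)(\log r)/r=0$, and we can choose $s_j\geqslant j$ such that
\[
\alpha_j:=\frac{\ell(s_j)+j}{s_j}\quad\text{satisfies}\quad\alpha_j(1+\log s_j)\leqslant2^{-j}.
\]
Define
\[
\omega(r):=\sqrt r+\sum_{j\geqslant1}\alpha_j\min(r,s_j),\qquad r\geqslant0.
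\]
This function is continuous, increasing and concave with $\omega(0)=0$, so it is subadditive. Since $\int_1^\infty\min(r,s)r^{-2}\,\ud r=1+\log s$ for $s\geqslant1$, we have $\int_1^\infty\omega(r)r^{-2}\,\ud r<\infty$. In particular $\omega(r)/r\downarrow0$. Moreover, $m(s_j)e^{\omega(s_j)}\geqslant e^j$.

\emph{Step 2: The frequencies.} Let $r_k$ maximize $me^\omega$ on $[0,s_k]$. The maxima tend to infinity, so $r_k\to\infty$. Put $c_k:=m(r_k)$, and choose $\xi_k$ with $|\xi_k|\geqslant r_k$ and $|\hat G(\xi_k)|=c_k$. The function $\Phi_k(\eta):=\hat G(\xi_k+\eta)/c_k$ satisfies $|\Phi_k(0)|=1$ and
\begin{equation}\label{eq:phibound}
|\Phi_k(\eta)|\leqslant\frac{m\big((r_k-|\eta|)_+\big)}{m(r_k)}\leqslant\exp\Big(\omega(r_k)-\omega\big((r_k-|\eta|)_+\big)\Big)\leqslant e^{\omega(|\eta|)}.
\end{equation}
As $\omega$ is concave and sublinear, the second of these bounds also shows that $\limsup_k|\Phi_k(\eta)|\leqslant1$ for every $\eta$.

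\emph{Step 3: The mollifiers.} Apply (F2) to $3\omega$ and take a tensor product. Since $\omega(|\eta|)\leqslant\sum_i\omega(|\eta_i|)$, we obtain a non-zero smooth $f$ supported in $B_\varepsilon$ with $|\hat f(\eta)|\lesssim e^{-3\omega(|\eta|)}$. Let $\rho_\varepsilon:=|f|^2/\|f\|_{L^2}^2$. By subadditivity,
\[
|\hat\rho_\varepsilon(\eta)|\lesssim\int e^{-3\omega(|\zeta|)-3\omega(|\eta-\zeta|)}\,\ud\zeta\lesssim e^{-2\omega(|\eta|)},
\]
with constants depending on $\varepsilon$.

\emph{Step 4: The limit.} The Fourier transform of $h_k^\varepsilon$ is $\Phi_k\hat\rho_\varepsilon$. By \eqref{eq:phibound}, it is $O(e^{-\sqrt{|\eta|}})$ uniformly in $k$. For fixed $\varepsilon$, the functions $h_k^\varepsilon$ and their gradients are thus uniformly bounded, and they are supported in $\supp G+B_\varepsilon$. Pass to a diagonal subsequence along which they converge uniformly for every $\varepsilon$. Since $\hat\rho_\varepsilon\to1$ locally uniformly as $\varepsilon\to0$, the $\Phi_k$ converge locally uniformly to a function $\Phi$, and $|\Phi|\leqslant1=|\Phi(0)|$. Define $h$ by $\hat h=\Phi$. Then $\lim_kh_k^\varepsilon=h*\rho_\varepsilon$. Letting $\varepsilon\to0$ shows that $\supp h\subset\supp G$.
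\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

The next lemma is the general form of the argument with opposite corners.

\begin{lem}[Antipodal points]\label{lem:support}
Let $f\in C_c(\R^d,\C)$ be non-zero with support $S$. Let $U\subset\R^d$ be open and let $\psi\in L^\infty(\R^d)$. If
\begin{equation}\label{eq:exact}
\int\psi(u)f(x-u)\overline{f(y-u)}\,\ud u=0\quad\text{for all $x,y\in U$,}
\end{equation}
then no point $u_0$ with $u_0+S\subset U$ belongs to $\supp\psi$.
\end{lem}

\begin{proof}
Suppose that $u_0\in\supp\psi$ and $u_0+S\subset U$. Choose $p,q\in S$ at maximal distance from each other, and put $\theta:=p-q\ne0$. Then $p$ is the only maximizer, and $q$ the only minimizer, of $w\mapsto\theta\cdot w$ on $S$. Choose $\delta>0$ with $u_0+q+B_\delta\subset U$. Next choose $w_0$ with $f(w_0)\neq0$, so close to $p$ that the cap $\{w\in S:\theta\cdot w\geqslant\theta\cdot w_0\}$ has diameter less than $\delta$.

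Put $x:=u_0+w_0\in U$ and $F(u):=\psi(u)f(x-u)$. Then $u_0\in\supp F\subset x-S$. By \eqref{eq:exact}, $F*\bar f$ vanishes on $U$. By the theorem of supports (F3), $F*\bar f$ is non-zero, and the minimum of $y\mapsto\theta\cdot y$ on its support is the sum of the minima on $\supp F$ and on $S$.

Let $y\in\supp(F*\bar f)\subset\supp F+S$ attain this minimum. It follows that $y=u_1+q$, where $u_1\in\supp F$ and $\theta\cdot u_1\leqslant\theta\cdot u_0$. The point $w_1:=x-u_1\in S$ satisfies $\theta\cdot w_1\geqslant\theta\cdot w_0$, so it lies in the cap. Hence $|u_1-u_0|=|w_1-w_0|<\delta$, and so $y\in U$. This contradicts the vanishing of $F*\bar f$ on the open set $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Apply Lemma \ref{lem:local} to $G=g$. Fix $u_0\in D_g$, and choose $\varepsilon$ so that $u_0+A+B_{2\varepsilon}\subset D$. Let $U$ be the open set $\{x:x+B_\varepsilon\subset D\}$ and let $f:=h*\rho_\varepsilon$. Then $|\hat f(0)|=1$ and $u_0+\supp f\subset U$. For $x\in U$, the function
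\begin{equation}\label{eq:packet}
e_k^x(u):=c_k^{-1}\int\rho_\varepsilon(w)e^{i\xi_k\cdot w}g_{x-w}(u)\,\ud w=e^{i\xi_k\cdot(x-u)}h_k^\varepsilon(x-u)
\end{equation}
belongs to $\Hil$. Since $h^\varepsilon_k\to f$ in $L^2$, the Riemann--Lebesgue lemma shows that $e_k^x\to0$ weakly. Compactness of $P\psi P$ gives $\langle\psi e_k^x,e_k^y\rangle\to0$ for all $x,y\in U$. On the other hand,
\[
|\langle\psi e_k^x,e_k^y\rangle|=\bigg|\int\psi(u)h_k^\varepsilon(x-u)\overline{h_k^\varepsilon(y-u)}\,\ud u\bigg|.
\]
Letting $k\to\infty$ yields \eqref{eq:exact}, and Lemma \ref{lem:support} shows that $u_0\notin\supp\psi$.
\end{proof}

\section{Consistency and optimality}

\subsection{A moment bound and a duality formula}

Let $P_n$ be the orthogonal projection onto $\Hil_n:=\operatorname{span}\{g_x:x\in D_n\}$. As $\ba$ varies, $K_{\ba}$ ranges over all symmetric operators on $\Hil_n$. Diagonalize $K_{\ba}=\sum_j\kappa_j\,e_j\otimes e_j$ with orthonormal $e_j\in\Hil_n$. By bilinearity,
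\begin{equation}\label{eq:diag}
Q_{\ba}=\sum_j\kappa_jM(e_j)^2,\qquad\varphi_{\ba}=\sum_j\kappa_je_j^2,\qquad\|K_{\ba}\|^2_{\HS}=\sum_j\kappa_j^2.
\end{equation}

\begin{lem}[Second moment]\label{lem:moment}
Suppose that $|\sigma|\leqslant C$ and that $L$ is centered with $\E[L(B)^2]=\tau^2\lambda_d(B)$ for bounded Borel sets $B$. Then
\[
\E\Big[\Big(Q_{\ba}-\int\varphi_{\ba}\,\ud[M]\Big)^2\Big]\leqslant2\tau^4C^4\|K_{\ba}\|^2_{\HS}.
\]
\end{lem}

\begin{proof}
The process $M_t(e):=M(e\one_{\{u_d\leqslant t\}})$ is a square-integrable martingale with total quadratic variation $\int e^2\,\ud[M]$. By It\^o's formula and \eqref{eq:diag},
\[
Q_{\ba}-\int\varphi_{\ba}\,\ud[M]=2\sum_j\kappa_j\int M_{t-}(e_j)\,\ud M_t(e_j)=2\int M_{u_d-}\big(K_{\ba}(u,\cdot)\big)\,M(\ud u).
\]
Two applications of the It\^o isometry bound the second moment of the last expression by
\[
4\tau^4C^4\iint_{\{w_d<u_d\}}K_{\ba}(u,w)^2\,\ud w\,\ud u=2\tau^4C^4\|K_{\ba}\|_{\HS}^2.\qedhere
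\]
\end{proof}

\begin{lem}[Duality]\label{lem:dual}
For every admissible $\Psi$,
\[
\Delta_n(\varphi,\Psi)=\max\Big\{\int\varphi\psi\,\ud\lambda_d:\ \psi\in\Psi,\ \|P_n\psi P_n\|_{\HS}\leqslant1\Big\}.
\]
\end{lem}

\begin{proof}
We have $\int\varphi_{\ba}\psi\,\ud\lambda_d=\langle K_{\ba},P_n\psi P_n\rangle_{\HS}$. Since $\Psi$ is symmetric,
\[
\Delta_n(\varphi,\Psi)=\min_K\max_{\psi\in\Psi}\Big\{\int\varphi\psi\,\ud\lambda_d+\|K\|_{\HS}-\langle K,P_n\psi P_n\rangle_{\HS}\Big\},
\]
where $K$ ranges over the symmetric operators on $\Hil_n$. The expression in braces is convex and continuous in $K$. It is affine and weak$^*$ continuous in $\psi$, and $\Psi$ is convex and weak$^*$ compact. By the minimax theorem \cite{Sio1958}, we may interchange the two optimizations. The infimum over $K$ of the last two terms is $0$ if $\|P_n\psi P_n\|_{\HS}\leqslant1$, and $-\infty$ otherwise.
\end{proof}

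\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:minimax}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Convergence of $\Delta_n$.} Let $\psi_n\in\Psi_0$ attain the maximum in Lemma \ref{lem:dual}. Every subsequence has a further subsequence along which $\psi_n$ converges weak$^*$ to some $\psi$. The map $x\mapsto g_x$ is continuous in $L^2$, so $P_n\to P$ strongly. For orthonormal $e_1,\ldots,e_N\in\Hil$, we thus have $(P_ne_i)(P_ne_j)\to e_ie_j$ in $L^1$, and along the subsequence
\[
\sum_{i,j}\langle\psi e_i,e_j\rangle^2=\lim_n\sum_{i,j}\langle P_n\psi_nP_ne_i,e_j\rangle^2\leqslant1.
\]
Hence $P\psi P$ is Hilbert--Schmidt. By Theorem \ref{thm:unique}, $\psi=0$ almost everywhere on $D_g$. Therefore $\Delta_n(\varphi,\Psi_0)=\int\varphi\psi_n\,\ud\lambda_d\to\int\varphi\psi\,\ud\lambda_d=0$ along the subsequence, and hence along the full sequence.

\emph{Step 2: The stochastic error.} All integrands below vanish outside the compact set $F:=\overline D-A$. Let $\Omega_C$ be the event that, on $F$, we have $|\sigma|\leqslant C$ and all jumps of $L$ have modulus at most $C$. Then $\prob(\Omega_C)\to1$ as $C\to\infty$. Put $\sigma^C:=\sigma\one_{\{|\sigma|\leqslant C\}}$, $M^C:=\sigma^CL^C$ and $\zeta:=\gamma_C\sigma^C\one_F$. On $\Omega_C$ we have $M(e)=M^C(e)+\langle\zeta,e\rangle$ for $e\in\Hil_n$, and $[M]=[M^C]$ on $F$.

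Let $\ba$ be the minimizer in \eqref{eq:program}. The terms of $Q_{\ba}$ in \eqref{eq:diag} that contain $\zeta$ are bounded in modulus by
\[
2\|\zeta\|_{L^2}\Big(\sum_j\kappa_j^2M^C(e_j)^2\Big)^{1/2}+\|\zeta\|_{L^2}^2\|K_{\ba}\|_{\HS}.
\]
Since $\|\zeta\|_{L^2}$ is bounded, this has expectation $\lesssim\|K_{\ba}\|_{\HS}$. Lemma \ref{lem:moment} applies to $\sum_j\kappa_jM^C(e_j)^2$. Finally, $\E\int|\varphi-\varphi_{\ba}|\,\ud[M^C]\lesssim\|\varphi-\varphi_{\ba}\|_{L^1}$. Altogether,
\begin{equation}\label{eq:localrisk}
\E\Big[\one_{\Omega_C}\Big|Q_n(\varphi,\Psi_0)-\int\varphi\,\ud[M]\Big|\Big]\lesssim\Delta_n(\varphi,\Psi_0),
\end{equation}
with a constant that depends on $C$ but not on $\varphi$. Let $n\to\infty$ and then $C\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spot}]
Let $\mathcal D_j$ consist of the non-null intersections of $D_g$ with the dyadic cubes of side $2^{-j}$. By Theorem \ref{thm:main}, there is a deterministic sequence $j_n\to\infty$ such that $\sum_{B\in\mathcal D_{j_n}}\Delta_n(\one_B,\Psi_0)\to0$. On $B\in\mathcal D_{j_n}$, set $\hat\sigma_n^2:=Q_n(\one_B,\Psi_0)/\lambda_d(B)$, and let $\bar\sigma_n^2$ be the average of $\sigma^2$ over $B$. By \eqref{eq:localrisk}, $\|\hat\sigma_n^2-\bar\sigma_n^2\|_{L^1(D_g)}\to0$ in probability. By martingale convergence, $\bar\sigma_n^2\to\sigma^2$ in $L^1(D_g)$ for every realization.
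\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
(1) We have $\sigma^2\leqslant3$ almost everywhere, and $1\in\Psi$. By Lemma \ref{lem:moment}, the risk is at most
\[
3\sqrt2\,\|K_{\ba}\|_{\HS}+3\sup_{\psi\in\Psi}\Big|\int(\varphi-\varphi_{\ba})\psi\,\ud\lambda_d\Big|\leqslant5\Delta_n(\varphi,\Psi).
\]

(2) Let $\psi$ attain the maximum in Lemma \ref{lem:dual}, and consider $\sigma_\pm^2:=2\pm\psi$. The corresponding values of $\int\varphi\sigma^2\,\ud\lambda_d$ differ by $2\Delta_n$. Let $(e_j)$ be an orthonormal eigenbasis of $P_n\psi P_n$ on $\Hil_n$, with eigenvalues $t_j$, so that $\sum_jt_j^2\leqslant1$. Observing $(Y_x)_{x\in D_n}$ is the same as observing the variables $M(e_j)$. These are independent with laws $N(0,2\pm t_j)$. Their joint densities $p_\pm$ satisfy
\[
\int\sqrt{p_+p_-}=\prod_j\big(1-t_j^2/4\big)^{1/4}\geqslant(3/4)^{1/4}.
\]
By the Cauchy--Schwarz inequality, $\int\min(p_+,p_-)\geqslant\frac12\big(\int\sqrt{p_+p_-}\big)^2\geqslant\sqrt3/4$. The sum of the two risks of $T$ is at least $2\Delta_n\int\min(p_+,p_-)$. One of them is therefore at least $\sqrt3\,\Delta_n/4\geqslant\Delta_n/3$.
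\end{proof}

\section{Unknown weight function}\label{sec:blind}

We first solve an exact version of the identification problem. Localization at infinity then reduces Theorem \ref{thm:blind} to it.

\subsection{A rigidity lemma}

\begin{lem}[Rigidity]\label{lem:rigid}
Let $v,v'$ be continuous, strictly positive functions on $\R^d$ of at most polynomial growth. Let $h,h'$ be compactly supported distributions, not both zero, such that
\begin{equation}\label{eq:rigid}
\int v\,(h*f_1)\,\overline{(h*f_2)}\,\ud\lambda_d=\int v'\,(h'*f_1)\,\overline{(h'*f_2)}\,\ud\lambda_d
\end{equation}
for all $f_1,f_2\in C_c^\infty(\R^d)$. Then $v'=c\,v(\cdot+z)$ for some $c>0$ and $z\in\R^d$.
\end{lem}

\begin{proof}
\emph{Step 1: Fourier transformation.} Taking $f_1=f_2$ shows that both $h$ and $h'$ are non-zero. Thus $O:=\{\xi\in\R^d:\hat h(\xi)\hat h'(\xi)\ne0\}$ is open and has full measure. Put $r:=\hat h/\hat h'$ on $O$. Define tempered distributions $V,V'$ by $\langle V,\hat f\rangle=\int vf\,\ud\lambda_d$ and $\langle V',\hat f\rangle=\int v'f\,\ud\lambda_d$.

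As $h$, $h'$ and $f_1$ have compact support, \eqref{eq:rigid} extends to all smooth $f_2$. Taking $f_1=e^{i\xi\cdot}f$ and $f_2=e^{i\xi\cdot}$, we obtain
\[
\overline{\hat h(\xi)}\,\hat h(\xi+\cdot)\,V=\overline{\hat h'(\xi)}\,\hat h'(\xi+\cdot)\,V'.
\]
For $\xi\in O$, this gives
\begin{equation}\label{eq:mult}
V'=m_\xi V\quad\text{on $O-\xi$},\qquad m_\xi(\eta):=r(\xi+\eta)\overline{r(\xi)}.
\end{equation}

\emph{Step 2: Normalization.} A smooth function that annihilates $V$ vanishes on $\supp V$. Hence, for $\eta\in\supp V$, the value $m_\xi(\eta)$ does not depend on $\xi\in O\cap(O-\eta)$. We have $0\in\supp V$. Otherwise $\int v|f|^2\,\ud\lambda_d$ would vanish for every Schwartz function $f$ with $\hat f$ supported near the origin. It follows that $|r|$ is constant. Rescaling $h$, and $v$ correspondingly, we may assume that $|r|=1$.

Let $\Gamma$ be the set of $\eta$ for which $r(\cdot+\eta)=\chi(\eta)r$ almost everywhere, with some constant $\chi(\eta)$. We have just seen that $\supp V\subset\Gamma$. Translation is continuous in $L^1_{\mathrm{loc}}$, so $\Gamma$ is a closed subgroup of $\R^d$ and $\chi$ is a continuous character of $\Gamma$. Such a character extends to $\R^d$, that is, $\chi(\eta)=e^{iz\cdot\eta}$ for some $z$. Replacing $h$ and $v$ by $h(\cdot-z)$ and $v(\cdot-z)$ preserves \eqref{eq:rigid}, $\Gamma$ and $\supp V$, and makes $r$ invariant under $\Gamma$. It remains to show that now $V'=V$.

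\emph{Step 3: The directions of invariance.} Let $E$ be the largest linear subspace contained in $\Gamma$. The functions $\tau_j:=-i\,\partial_jr/r$, $1\leqslant j\leqslant d$, are real and smooth on $O$. We claim that for every dense subset $O'\subset O$,
\begin{equation}\label{eq:span}
\operatorname{span}\{\nabla\tau_j(\xi):\xi\in O',\ 1\leqslant j\leqslant d\}=E^\perp.
\end{equation}
The gradients are orthogonal to $E$, because $r$ is invariant under $E$. Conversely, let $e$ be orthogonal to all of them. Then $\partial_j(\partial_er/r)=i\,\partial_e\tau_j=0$ on $O$, so $\partial_er/r$ equals a constant $\kappa$ on some ball. The identity $\hat h'\partial_e\hat h-\hat h\,\partial_e\hat h'=\kappa\hat h\hat h'$ extends from this ball to $\C^d$. For $\xi\in O$, the meromorphic function $t\mapsto r(\xi+te)$ therefore equals $e^{\kappa t}r(\xi)$. Thus $\R e\subset\Gamma$ and $e\in E$, which proves \eqref{eq:span}.

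\emph{Step 4: Conclusion.} By \eqref{eq:mult}, $V'$ vanishes off $\supp V$. Fix $\eta_0\in\supp V$, and let $O':=O\cap(O-\eta_0)$. For $\xi\in O'$ we have $V'=m_\xi V$ near $\eta_0$, where now $m_\xi(\eta)=r(\xi+\eta)/r(\xi)$. Differentiating in $\xi_j$ shows that
\[
t_{j,\xi}(\eta):=\tau_j(\xi+\eta)-\tau_j(\xi)
\]
annihilates $V$ near $\eta_0$. By invariance under $\Gamma$, this function vanishes on $\eta_0+E$ near $\eta_0$, and its gradient at $\eta_0$ is $\nabla\tau_j(\xi)$.

By \eqref{eq:span}, we can choose $\dim E^\perp$ of these functions with linearly independent gradients. They are part of a coordinate system near $\eta_0$, in which their common zero set is $\eta_0+E$. By Taylor's formula, every smooth function vanishing on $\eta_0+E$ is locally a combination of them with smooth coefficients, and so annihilates $V$ near $\eta_0$. This applies to $m_\xi-1$ for any $\xi\in O'$. (If $E=\R^d$, then $m_\xi=1$ identically.) Hence $V'=V$ near $\eta_0$.
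\end{proof}

\subsection{Proof of Theorem \ref{thm:blind}}

\begin{proof}
Put $v:=\sigma^2$ and $v':=\sigma'^2$, and suppose that the assertion fails for some $R$. Then for each $j\in\N$ there are $g,g'$ supported in $B_R$ for which the two laws on $D=\{|x|<j+2\}$ are not mutually singular. Let $\E$ and $\E'$ be the corresponding expectations. By (F4), the two $L^2$ norms on the span of $(Y_x)_{x\in D}$ are equivalent, and the difference of the inner products is given by a compact operator on the common completion.

Apply Lemma \ref{lem:local} to $G=(g,g')$, and denote the components of the limit by $h$ and $h'$. For $x\in B_j$, consider the mean-square integral
\[
Z_k^x:=c_k^{-1}\int\rho_\varepsilon(w)e^{i\xi_k\cdot w}\,Y_{x-w}\,\ud w.
\]
Under the first law, the Wiener isometry maps $Z_k^x$ to $\sigma e_k^x$, with $e_k^x$ as in \eqref{eq:packet}. So $Z_k^x\to0$ weakly, and compactness gives
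\[
\E\big[Z_k^x\overline{Z_k^y}\big]-\E'\big[Z_k^x\overline{Z_k^y}\big]\xrightarrow[k\to\infty]{}0,\qquad x,y\in B_j.
\]
Both expectations contain the factor $e^{i\xi_k\cdot(x-y)}$. Removing it and passing to the limit, we find that
\[
\int v(u)\,(h*\rho_\varepsilon)(x-u)\,\overline{(h*\rho_\varepsilon)(y-u)}\,\ud u
\]
is unchanged when $(v,h)$ is replaced by $(v',h')$. Integrate against $f_1(x)\overline{f_2(y)}$ and let $\varepsilon\to0$. This shows that the reflections $h_j:=h(-\,\cdot)$ and $h_j':=h'(-\,\cdot)$ satisfy \eqref{eq:rigid} for all smooth $f_1,f_2$ supported in $B_j$.

The pairs $H_j:=(h_j,h_j')$ are supported in $B_R$ and satisfy $\sup|\hat H_j|=|\hat H_j(0)|=1$. If $\chi\in C_c^\infty(\R^d)$ equals one near $B_R$, then $\hat H_j=(2\pi)^{-d}\hat\chi*\hat H_j$, so the $\hat H_j$ are equicontinuous. Along a subsequence, they converge locally uniformly to $\hat H$, where $H$ is supported in $B_R$ and $|\hat H(0)|=1$. By dominated convergence, $H_j*f\to H*f$ uniformly for every $f\in C_c^\infty(\R^d)$. Hence the components of $H$ satisfy \eqref{eq:rigid} for all test functions. By Lemma \ref{lem:rigid}, $\sigma'$ is a multiple of a translate of $\sigma$, contrary to the hypothesis.
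\end{proof}

\section{Rates and the region of determination}

\subsection{Proof of Theorem \ref{thm:rates}, parts (1) and (2)}

\begin{proof}
(1) For $\psi\in\Psi$ we have $\|P_n\psi P_n\|_{\HS}\leqslant|D_n|^{1/2}\lesssim n^{d/2}$. Insert $\pm|D_n|^{-1/2}\psi$ into Lemma \ref{lem:dual}.

(2) By Lemma \ref{lem:dual}, it suffices to show that for large $n$,
\begin{equation}\label{eq:coercive}
\|P_n\psi P_n\|_{\HS}\gtrsim n^{d/2}\|\psi\|_\infty\quad\text{for all }\psi\in\mathcal V.
\end{equation}
Let $F\subset D_g$ be a compact set containing the supports of the given functions. Choose $\varepsilon>0$ so that the open set $U:=\{y:y+B_\varepsilon\subset D\}$ is non-empty and contains $F+A+B_\varepsilon$. Let $e_1,\ldots,e_{N_n}$ be an orthonormal basis of the span of $\{g_x:x\in B_\varepsilon\cap n^{-1}\Z^d\}$. Then $N_n\asymp n^d$, and $\nu_n(\ud u):=N_n^{-1}\sum_je_j(u)^2\,\ud u$ is a probability measure on $B_\varepsilon-A$. For a lattice point $y\in U$, the functions $e_j(\cdot-y)$ are orthonormal in $\Hil_n$. The Cauchy--Schwarz inequality gives
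\[
\bigg|\int\psi(y+u)\,\nu_n(\ud u)\bigg|\leqslant N_n^{-1/2}\|P_n\psi P_n\|_{\HS}.
\]

Suppose that \eqref{eq:coercive} fails. By compactness, there are then $\psi\in\mathcal V$ with $\|\psi\|_\infty=1$ and a weak limit point $\nu$ of $(\nu_n)$ such that $\int\psi(y+u)\,\nu(\ud u)=0$ for all $y\in U$. Write $\psi=c+\psi_0$ with $\supp\psi_0\subset F$. The function $y\mapsto\int\psi_0(y+u)\,\nu(\ud u)$ equals $-c$ on $U$, and it is supported in the compact subset $F+A+B_\varepsilon$ of $U$. Hence $c=0$, and the function vanishes identically. By (F3), $\psi_0=0$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rates}, part (3)}

We construct a suitable matrix $\ba$ explicitly. It multiplies high-order increments at lags for which two translates of $A$ barely overlap. Let $\boldsymbol e_1,\ldots,\boldsymbol e_d$ be the standard basis of $\R^d$, and define
\[
\mathcal Lf:=\sum_{i=1}^d\big(f(\cdot+5\boldsymbol e_i/n)+f(\cdot-5\boldsymbol e_i/n)-2f\big),\qquad k:=\mathcal L^dg=\sum_{\alpha}c_\alpha\,g(\cdot+5\alpha/n).
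\]
Here $\alpha\in\Z^d$ satisfies $\sum_i|\alpha_i|\leqslant d$, and $c_{\pm d\boldsymbol e_1}=1$. Put $k_x:=k(x-\cdot)$. Throughout, $n$ is large and $x,y$ range over $n^{-1}\Z^d$.

\begin{lem}[Hilbert--Schmidt bound]\label{lem:bessel}
For every finitely supported real array $(b_{xy})$,
\[
\Big\|\sum_{x,y}b_{xy}\,k_x\otimes k_y\Big\|_{\HS}\lesssim n^{-1}\Big(\sum_{x,y}b_{xy}^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
By (F5), $|\hat k(\xi)|^2\lesssim\min(1,|\xi|/n)^{4d}|\xi|^{-d-1}\lesssim(n+|\xi|)^{-d-1}$. Hence $\sum_{j\in\Z^d}|\hat k(\xi+2\pi nj)|^2\lesssim n^{-d-1}$, uniformly in $\xi$. Plancherel's theorem and periodization give $\|\sum_xb_xk_x\|^2_{L^2}\lesssim n^{-1}\sum_xb_x^2$. Thus the operator $J:(b_x)\mapsto\sum_xb_xk_x$ has $\|J\|^2\lesssim n^{-1}$. The operator in the lemma is $J(b_{xy})J^*$.
\end{proof}

\begin{lem}[Extreme lags]\label{lem:lags}
There is a set $\mathcal T_n\subset n^{-1}\Z^d$ with $|\mathcal T_n|\asymp n^{d-1}$ such that, for each $t\in\mathcal T_n$,
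\[
k(w)k(w-t)=\mu_t\,\nu_t(w),
\]
where $\mu_t\gtrsim n^{-(d+1)/2}$ and $\nu_t$ is a probability density. Moreover, there are $p_t,q_t\in\partial A$ such that $|t-(p_t-q_t)|\lesssim n^{-1}$ and $\nu_t$ is supported within distance $O(n^{-1/2})$ of $p_t$. All bounds are uniform in $t$.
\end{lem}

\begin{proof}
For a unit vector $\theta$, let $p=p(\theta)$ and $q=q(\theta)$ be the points of $\partial A$ with outer normals $\theta$ and $-\theta$. Then $p-q$ is the point with outer normal $\theta$ on the boundary of the smooth, strictly convex body $A-A$. Restrict $\theta$ by the condition $\theta_1-\max_{i\geqslant2}|\theta_i|>1/2$. The points $p-q$ then form an open piece of this boundary, transversal to $\boldsymbol e_1$. It is met by $\asymp n^{d-1}$ lattice lines parallel to $\boldsymbol e_1$. On each such line, take the lattice point $s=p-q-l\boldsymbol e_1$ with $1/n\leqslant l<2/n$. Let $\mathcal T_n$ consist of the points $t:=s+10d\boldsymbol e_1/n$, and put $p_t:=p$ and $q_t:=q$.

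Expand $k(w)k(w-t)$. The term indexed by $(\alpha,\alpha')$ vanishes unless $s+5\gamma/n\in A-A$, where $\gamma:=\alpha-\alpha'+2d\boldsymbol e_1$. We have $\gamma_1\geqslant\sum_{i\geqslant2}|\gamma_i|$. If $\gamma\ne0$, it follows that $\theta\cdot\gamma>1/2$, and
\[
\theta\cdot(s+5\gamma/n)>\theta\cdot(p-q)-\frac2n+\frac5{2n}>\max_{w\in A-A}\theta\cdot w .
\]
So only the term with $\alpha=-d\boldsymbol e_1$ and $\alpha'=d\boldsymbol e_1$ survives. That is,
\[
k(w)k(w-t)=g(w')g(w'-s),\qquad w':=w-5d\boldsymbol e_1/n.
\]
This product is $\asymp1$ for $w'\in A\cap(A+s)$, and zero otherwise.

The set $A\cap(A+s)$ lies in the cap $\{w\in A:\theta\cdot w\geqslant\theta\cdot p-2/n\}$. As the curvature is positive, this cap is within distance $O(n^{-1/2})$ of $p$. On the other hand, $A$ contains balls of a fixed radius $r_0$ tangent to $\partial A$ at $p$ and at $q$. Hence $A\cap(A+s)$ contains the intersection of two balls of radius $r_0$ whose centers are at distance $|2r_0\theta-l\boldsymbol e_1|\leqslant2r_0-1/(4n)$. This intersection has volume $\gtrsim n^{-(d+1)/2}$.
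\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}(3)]
For $t\in\mathcal T_n$, let $S_tf(u):=\int f(u+w-p_t)\nu_t(w)\,\ud w$. This operator commutes with derivatives, and $\|(I-S_t)f\|_\infty\lesssim n^{-1/2}\|\nabla f\|_\infty$. Define
\[
f_t:=\sum_{j=0}^{d-1}\big((I-S_t)^j\varphi\big)(\cdot-p_t).
\]
Each derivative of $f_t$ is bounded uniformly in $t$ and $n$, and $f_t$ is supported within distance $O(n^{-1/2})$ of $\supp\varphi+p_t$. By telescoping,
\begin{equation}\label{eq:neumann}
\int f_t(x)\nu_t(x-\cdot)\,\ud x=\varphi-(I-S_t)^d\varphi,\qquad\|(I-S_t)^d\varphi\|_{L^1}\lesssim n^{-d/2}.
\end{equation}
Consider the kernel
\[
K:=\frac1{|\mathcal T_n|}\sum_{t\in\mathcal T_n}\frac1{n^d\mu_t}\sum_xf_t(x)\,k_x\otimes k_{x-t}.
\]
If $f_t(x)\neq0$, then $x$ and $x-t$ lie within distance $O(n^{-1/2})$ of the compact set $\supp\varphi+A\subset D$. Hence the symmetrization of $K$ equals $K_{\ba}$ for a matrix $\ba$ indexed by $D_n$. By Lemmas \ref{lem:bessel} and \ref{lem:lags},
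\[
\|K_{\ba}\|_{\HS}^2\leqslant\|K\|^2_{\HS}\lesssim n^{-2}\cdot|\mathcal T_n|\,n^d\cdot\frac{n^{d+1}}{|\mathcal T_n|^2n^{2d}}\asymp n^{-d}.
\]
Moreover, for $\psi\in\Psi_\beta$,
\[
\int\varphi_{\ba}\psi\,\ud\lambda_d=\frac1{|\mathcal T_n|}\sum_{t\in\mathcal T_n}\frac1{n^d}\sum_xf_t(x)\,(\nu_t*\psi)(x).
\]
The functions $f_t\cdot(\nu_t*\psi)$ lie in a fixed multiple of $\Psi_\beta$ and are supported in a fixed ball. By Lemma \ref{lem:riemann}, the normalized sum over $x$ can be replaced by an integral at a cost of $O(n^{-\beta})$. By \eqref{eq:neumann}, that integral equals $\int\varphi\psi\,\ud\lambda_d+O(n^{-d/2})$. Inserting $\ba$ into \eqref{eq:program} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

\begin{proof}
Choose an interior point $z$ of $A$ with $u_0+z\notin\overline D$, and a closed ball $B$ centered at $u_0$ with $(B+z)\cap\overline D=\emptyset$. Let $J$ be the Bessel kernel, $\hat J(\xi)=(1+|\xi|^2)^{-d/2}$. It is positive, square-integrable and smooth off the origin, and all its derivatives decrease rapidly at infinity. Let $\chi\geqslant0$ be smooth, positive exactly on the interior of $A$, and equal to one near $z$. Then $g:=\chi J(\cdot-z)$ has support $A$ and differs from $J(\cdot-z)$ by a Schwartz function. In particular, $|\hat g|\geqslant\hat J/2$ outside some ball.

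For a finite combination $\mu=\sum_xc_x\delta_x$ of point masses in $D$, put $e_\mu:=\sum_xc_xg_x$. We claim that the Sobolev norm $\|\mu\|_{H^{-d}}:=\|\hat J\hat\mu\|_{L^2}$ satisfies
\begin{equation}\label{eq:sobolev}
\|\mu\|_{H^{-d}}\lesssim\|\hat g\hat\mu\|_{L^2}=(2\pi)^{d/2}\|e_\mu\|_{L^2}.
\end{equation}
Otherwise there are $\mu_k$ with $\|\mu_k\|_{H^{-d}}=1$ and $\|\hat g\hat\mu_k\|_{L^2}\to0$. Since the $\mu_k$ are supported in $\overline D$, the entire functions $\hat\mu_k$ are locally uniformly bounded. Any limit point vanishes where $\hat g\ne0$, and so vanishes identically. Thus $\hat\mu_k\to0$ locally uniformly. The lower bound on $|\hat g|$ now gives $\|\mu_k\|_{H^{-d}}\to0$, a contradiction.

For $u\in B$, the functions $g(\cdot-u)$ are smooth on a fixed neighborhood of $\overline D$, with uniformly bounded derivatives of each order. By \eqref{eq:sobolev},
\[
|e_\mu(u)|=|\langle\mu,g(\cdot-u)\rangle|\lesssim\|\mu\|_{H^{-d}}\lesssim\|e_\mu\|_{L^2},\qquad u\in B.
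\]
Take an orthonormal basis $(e_j)$ of $\Hil$ consisting of functions of the form $e_\mu$. The last bound gives $\sum_je_j(u)^2\lesssim1$ on $B$, so $\one_BP$ is Hilbert--Schmidt. Hence $P(\sigma^2-\sigma'^2)P$ is Hilbert--Schmidt whenever $\sigma$ and $\sigma'$ are as in the proposition. The norms $\|\sigma e\|_{L^2}$ and $\|\sigma'e\|_{L^2}$ are both equivalent to $\|e\|_{L^2}$ on $\Hil$, and (F4) completes the proof.
\end{proof}

\appendix

\section{Classical results used in the proofs}\label{app:facts}

\begin{enumerate}[label=(F\arabic*)]
\item \emph{Logarithmic integral} \cite[Chapter III]{Koo1988}. If $F\not\equiv0$ is an entire function of exponential type on $\C$ that is bounded on $\R$, then $\int_\R\big|\log|F(t)|\big|(1+t^2)^{-1}\,\ud t<\infty$.
\item \emph{Ingham's theorem} \cite{Ing1934}. Suppose that $\omega(r)/r\downarrow0$ and $\int_1^\infty\omega(r)r^{-2}\,\ud r<\infty$. Then every interval $[-\varepsilon,\varepsilon]$ supports a non-zero integrable function whose Fourier transform is $O(e^{-\omega(|\eta|)})$.
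\item \emph{Theorem of supports of Titchmarsh and Lions} \cite[Theorem 4.3.3]{Hor1990}. For compactly supported distributions $f_1,f_2$ on $\R^d$, the convex hull of $\supp(f_1*f_2)$ is the sum of the convex hulls of $\supp f_1$ and $\supp f_2$.
\item \emph{Feldman--H\'ajek theorem} \cite[Chapter III]{IR1978}. Two centered Gaussian laws of a family $(Y_x)$ are either equivalent or mutually singular. They are equivalent if and only if the two $L^2$ norms on the span of the $Y_x$ are equivalent and the difference of the two inner products is represented by a Hilbert--Schmidt operator on the completion.
\item \emph{Decay for convex bodies} \cite[Corollary 7.7.15]{Hor1990}. If $A$ is a convex body with smooth boundary of positive Gaussian curvature, then $|\hat\one_A(\xi)|\lesssim(1+|\xi|)^{-(d+1)/2}$. Convolution with a Schwartz function preserves this bound, so it also holds for $g_*\one_A$ with smooth $g_*$.
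\end{enumerate}

\section{Riemann sums of H\"older functions}

The following estimate is standard, and we include its short proof.

\begin{lem}[Riemann sums]\label{lem:riemann}
Uniformly over $F\in\Psi_\beta$ supported in a fixed ball,
\[
\bigg|n^{-d}\sum_{x\in n^{-1}\Z^d}F(x)-\int F\,\ud\lambda_d\bigg|\lesssim n^{-\beta}.
\]
\end{lem}

\begin{proof}
Take a Schwartz function $\chi$ such that $\hat\chi$ is supported in $B_1$ and equals one near the origin. Let $F_n:=F*\big(n^d\chi(n\,\cdot)\big)$. By Poisson summation, $n^{-d}\sum_xF_n(x)=\int F\,\ud\lambda_d$. All moments of $\chi$ of positive order vanish. Using Taylor's formula near the ball and the rapid decay of $\chi$ away from it, we get $|F(x)-F_n(x)|\lesssim n^{-\beta}(1+|x|)^{-d-1}$. Summing over the lattice proves the claim.
\end{proof}

\end{document}
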